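\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand\setsep{;\ }
\def\er{\mathbb R}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\I{\mathcal I}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\ov{\overline}
\def\Sk{\operatorname{Sk}}
\def\supp{\operatorname{supp}}
\def\cf{\operatorname{cf}}

\begin{document}
\title{Monotone retractability and commutative retractional skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the C\'uth--Kalenda characterization of monotone retractability to all infinite cardinals. For uncountable $\kappa$, a Tychonoff space is monotonically $\kappa$-retractable if and only if it is monotonically $\omega$-stable and has a commutative full retractional skeleton. Such spaces condense into $\Sigma$-products of lines. Ordinary monotone retractability implies all this unless the space contains $\omega_2$ almost disjoint closed copies of $\omega_1$, and the number $\omega_2$ is optimal. In particular, it does so for Lindel\"of spaces. We also show that, in the characterization of monotone retractability, countable extent can replace monotone $\omega$-stability for subspaces of $\Sigma$-products, but not for first countable Lindel\"of spaces. For locally compact spaces this is independent of ZFC, modulo large cardinals.
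\end{abstract}
\maketitle

\section{Introduction and main results}

Systems of retractions are the standard tool for putting coordinates on a nonmetrizable compact space. The method goes back to Amir and Lindenstrauss and to Gul$'$ko \cite{gul}. Kubi\'s and Michalewski \cite{KM} isolated the structure that it requires. We use their notion for arbitrary Tychonoff spaces, as in \cite{CR,GR}.

\begin{definition}
Let $\Gamma$ be an up-directed partially ordered set in which increasing sequences have suprema. A family $\mathfrak s=\{r_s\}_{s\in\Gamma}$ of continuous retractions of a space $X$ is a \emph{retractional skeleton} if
\begin{enumerate}[\upshape (i)]
\item every $r_s[X]$ has a countable network,
\item $r_s\circ r_t=r_t\circ r_s=r_s$ for $s\le t$,
\item $r_{s_n}\to r_t$ pointwise whenever $(s_n)$ is increasing and $t=\sup_n s_n$,
\item the net $(r_s)_{s\in\Gamma}$ converges pointwise to the identity.
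\end{enumerate}
The skeleton \emph{induces} the set $\bigcup_{s}r_s[X]$. It is \emph{full} if this set is $X$, and \emph{commutative} if any two of its members commute.
\end{definition}

Monotonically retractable spaces were introduced by Rojas-Hern\'andez \cite{roj}. His definition concerns countable sets, but it makes sense for sets of any size.

\begin{definition}
Let $\kappa$ be an infinite cardinal. A space $X$ is \emph{monotonically $\kappa$-retractable} if for each $A\subset X$ with $|A|\le\kappa$ there are a continuous retraction $r_A$ of $X$ and a family $\N(A)$ of subsets of $X$ such that
\begin{itemize}
\item $A\subset r_A[X]$ and $|\N(A)|\le|A|+\omega$;
\item $\N(A)=\bigcup\{\N(F)\setsep F\subset A\text{ finite}\}$;
\item $\N(A)$ is a network of $r_A$, that is, the preimage under $r_A$ of each open set is a union of members of $\N(A)$.
\end{itemize}
\end{definition}

The second condition says that $\N$ is monotone and preserves unions of chains. So the case $\kappa=\omega$ is exactly \emph{monotone retractability}.

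C\'uth and Kalenda \cite{CK} proved that, for countably compact spaces, monotone retractability is equivalent to the existence of a full retractional skeleton. It follows that the monotonically retractable compact spaces are the Corson compacta, i.e., the compact subsets of the \emph{$\Sigma$-products}
\[
\Sigma(I)=\{x\in\er^I\setsep \supp x\text{ is countable}\}.
\]
Casarrubias-Segura and Rojas-Hern\'andez \cite{CR} then showed that an arbitrary space is monotonically retractable if and only if it is monotonically $\omega$-stable and has a full retractional skeleton. Refinements are in \cite{GR,CGR}. These general results give neither commutativity nor coordinates. Our main result gives both, and covers all the remaining cardinals.

We say that $X$ \emph{condenses into} $Y$ if there is a continuous injection of $X$ into $Y$. A family of sets is \emph{almost disjoint} if distinct members have countable intersection.

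\begin{theorem}\label{t:main}
Let $X$ be a space and $\kappa$ an uncountable cardinal. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $X$ is monotonically $\kappa$-retractable.
\item $X$ is monotonically $\omega$-stable and has a commutative full retractional skeleton.
\item $X$ is monotonically retractable and condenses into a $\Sigma$-product.
\end{enumerate}
If $X$ does not contain $\omega_2$ almost disjoint closed copies of $\omega_1$, they are also equivalent to
\begin{enumerate}[\upshape (i)]\setcounter{enumi}{3}
\item $X$ is monotonically retractable.
\end{enumerate}
\end{theorem}

Thus monotone $\kappa$-retractability has only two levels, $\kappa=\omega$ and $\kappa\ge\omega_1$. The part of the theorem which concerns skeletons needs no monotone assignment. Two classical properties, shared by all monotonically retractable spaces, are enough.

\begin{theorem}\label{t:dichotomy}
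Let $X$ be a space of countable tightness and countable extent with a full retractional skeleton. Then $X$ has a commutative full retractional skeleton if and only if it condenses into a $\Sigma$-product. If these conditions fail, then $X$ has density at least $\omega_2$ and contains $\omega_2$ almost disjoint closed copies of $\omega_1$.
\end{theorem}

The number $\omega_2$ is optimal and the tightness assumption cannot be omitted; see Examples~\ref{e:ordinal} and~\ref{e:P}. The copies of $\omega_1$ do not by themselves prevent commutativity, as $\Sigma(\omega_2)$ shows. In the setting of \cite{CK} we obtain the following.

\begin{corollary}\label{c:cc}
For a countably compact space $X$ and an uncountable cardinal $\kappa$ the following are equivalent: $X$ is monotonically $\kappa$-retractable; $X$ has a commutative full retractional skeleton; $X$ is homeomorphic to a closed subset of a $\Sigma$-product.
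\end{corollary}

The next corollary carries the characterization of Corson compacta over to Lindel\"of spaces. A \emph{Lindel\"of $p$-space} is a perfect preimage of a separable metrizable space.

\begin{corollary}\label{c:lindelof}
A Lindel\"of monotonically retractable space is monotonically $\kappa$-retractable for every $\kappa$, has a commutative full retractional skeleton and condenses into a $\Sigma$-product. A Lindel\"of $p$-space is monotonically retractable if and only if it embeds into a $\Sigma$-product.
\end{corollary}

One cannot ask for an embedding in the first assertion. Every countable space is monotonically retractable, whereas $\Sigma$-products are Fr\'echet--Urysohn.

Theorem~\ref{t:dichotomy} also gives information on compact spaces. A compact space is Valdivia exactly when it has a commutative retractional skeleton \cite{KM}. The basic example with a skeleton but no commutative one is $[0,\omega_2]$. Somaglia \cite{som} found examples which do not contain this interval. A weaker obstruction is always present.

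\begin{corollary}\label{c:valdivia}
Let $D$ be induced by a retractional skeleton in a compact space $K$. If $K$ is not Valdivia, then $D$ contains $\omega_2$ almost disjoint relatively closed copies of $\omega_1$, and $|K\setminus D|\ge\omega_2$.
\end{corollary}

These results are proved in Section~4. The closest earlier work is that of Kalenda \cite{kal} and of Correa, C\'uth and Somaglia \cite{CCS}. For Banach spaces and compact spaces, respectively, they characterize commutativity by invariance of the induced set under limits of directed subfamilies of the skeleton. Our stable models are modelled on that condition. The passage from a commutative skeleton on a compact space to a $\Sigma$-product is in \cite{KM,CGR}, so the last two conditions of Corollary~\ref{c:cc} were essentially known to be equivalent. The paper \cite{CGR} also studies a variant of monotone retractability in which the retractions are assumed to commute. No such assumption is made here.

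One would like to remove monotone $\omega$-stability from the theorem of \cite{CR}. Some hypothesis must remain, since an uncountable discrete space has a full retractional skeleton. The natural candidate is countable extent, which is necessary and is automatic in the countably compact case. It suffices in two large classes.

\begin{theorem}\label{t:extent}
Assume one of the following:
\begin{enumerate}[\upshape (a)]
\item $X$ is a subspace of a monotonically retractable space, for instance of a $\Sigma$-product;
\item $X$ is locally countably compact and the P-ideal dichotomy holds.
\end{enumerate}
Then $X$ is monotonically retractable if and only if it has countable extent and a full retractional skeleton.
\end{theorem}

The same statement for all spaces is false, and (b) is not a theorem of ZFC.

\begin{theorem}\label{t:counter}
There is a first countable Lindel\"of space which has a commutative full retractional skeleton with countable ranges and is not monotonically retractable. If there is a Suslin tree, the same holds with ``Lindel\"of'' replaced by ``locally compact of countable extent''.
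\end{theorem}

Theorem~\ref{t:extent} is proved in Section~5 and Theorem~\ref{t:counter} in Section~6.

\section{Preliminaries}

Spaces are nonempty and Tychonoff, and retractions are continuous. Ordinals carry the order topology unless stated otherwise. We write $\C(X)$ for the set of continuous real functions on $X$. A space $X$
\begin{itemize}
\item has \emph{countable tightness} if every point of the closure of a set lies in the closure of a countable subset of it;
\item has \emph{countable extent} if every uncountable subset has an accumulation point in $X$;
\item is \emph{monotonically $\omega$-stable} if to each countable $A\subset\C(X)$ one can assign a countable network $\N(A)$ of the diagonal map $X\to\er^{\ov A}$ so that $\N(A)=\bigcup\{\N(F)\setsep F\subset A\text{ finite}\}$. Here $\ov A$ is the pointwise closure of $A$ in $\C(X)$.
\end{itemize}
The last notion is used only through part (a) of the following statement.

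\begin{fact}\label{f:known}\
\begin{enumerate}[\upshape (a)]
\item A space is monotonically retractable if and only if it is monotonically $\omega$-stable and has a full retractional skeleton.
\item Monotonically retractable spaces are normal and have countable tightness and countable extent.
\item $\Sigma$-products, first countable countably compact subspaces of ordinals, and countably compact spaces with a full retractional skeleton are monotonically retractable.
\item If $D$ is induced by a retractional skeleton in a compact space $K$, then $D$ is countably compact, has a full retractional skeleton, and $K=\beta D$. Every full retractional skeleton in $D$ extends to a retractional skeleton in $K$.
\end{enumerate}
\end{fact}

Part (a) is from \cite{CR}; see also \cite[Section 4]{CGR}. For (b) see \cite{RT} and \cite[Fact 2.1]{CK}, for (c) see \cite{roj} and \cite[Theorem 1.1]{CK}, and for (d) see \cite[Fact 2.2 and Proposition 4.5]{CK}.

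A space with a countable network is hereditarily separable, is hereditarily Lindel\"of and condenses into $\er^\omega$. In particular, every continuous map of $\omega_1$ into such a space is eventually constant. The next observation is our substitute for compactness.

\begin{lemma}\label{l:tails}
Let $X$ have countable tightness and countable extent, and let $z_\alpha\in X$ for $\alpha<\omega_1$. Then there are a limit ordinal $\delta<\omega_1$ and $p\in X$ such that $p\in\ov{\{z_\alpha\setsep\beta\le\alpha<\delta\}}$ for all $\beta<\delta$.
\end{lemma}

\begin{proof}
If some value $p$ occurs infinitely often, let $\delta$ be the supremum of its first $\omega$ occurrences. Otherwise the points $z_\alpha$ form an uncountable set, which has an accumulation point $p$. By countable tightness there is a least $\delta<\omega_1$ with $p\in\ov{\{z_\alpha\setsep\alpha<\delta\}\setminus\{p\}}$. By minimality, $\delta$ is a limit ordinal and has the required property.
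\end{proof}

\section{The method of elementary models}

Countable elementary models were applied to Corson compacta by Bandlow \cite{ban}, and they are the main tool of \cite{CK}. As in \cite{CCS}, we need uncountable ones too. For the set-theoretic background see \cite{jech}.

Let $\theta$ be a regular cardinal so large that all objects under discussion belong to $H(\theta)$, and fix a well-ordering $\lhd$ of $H(\theta)$. A \emph{model} is an elementary submodel of $(H(\theta),\in,\lhd)$, of any cardinality. All models are tacitly assumed to have as elements the space $X$, its topology and, if one has been fixed, the skeleton together with its ordered index set. A countable set which belongs to a model is a subset of it. The union of a chain of models is a model. Each $A\subset H(\theta)$ is contained in a least model $\Sk(A)$, and
\begin{equation}\label{eq:sk}
|\Sk(A)|\le|A|+\omega,\qquad \Sk(A)=\bigcup\{\Sk(F)\setsep F\subset A\text{ finite}\}.
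\end{equation}

\begin{convention}
A statement holds for \emph{every suitable model} if for each sufficiently large regular $\theta$ there is a countable $P\subset H(\theta)$ such that it holds for all models containing $P$.
\end{convention}

For a model $N$ put $X_N=\ov{X\cap N}$, and let $\M(N)$ be the family of countable models contained in $N$, ordered by inclusion. Every countable subset of $N$ is contained in a member of $\M(N)$.

Suppose that a full retractional skeleton $\{r_s\}_{s\in\Gamma}$ in $X$ is fixed. If $M$ is a countable model, then $\Gamma\cap M$ is countable and up-directed, so it has a supremum. We put
\[
r_M=r_{\sup(\Gamma\cap M)}.
\]

\begin{lemma}\label{l:basic}
Let $M$ be a countable model.
\begin{enumerate}[\upshape (a)]
\item $r_M(x)=\lim_{s\in\Gamma\cap M}r_s(x)$ for $x\in X$, and $r_s\circ r_M=r_s$ for $s\in\Gamma\cap M$.
\item $r_M[X]=X_M$.
\item If $M'\supset M$ is a countable model, then $r_M\circ r_{M'}=r_{M'}\circ r_M=r_M$. If $M$ is the union of an increasing sequence of models $M_n$, then $r_{M_n}\to r_M$ pointwise.
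\item If $r_M(x)\ne r_M(y)$, then $r_s(x)\ne r_s(y)$ for some $s\in\Gamma\cap M$, and there is $f\in\C(X)\cap M$ with $f\circ r_M=f$ and $f(x)\ne f(y)$.
\end{enumerate}
In particular, the maps $r_M$, indexed by the countable models containing a given countable set, form a full retractional skeleton.
\end{lemma}

\begin{proof}
If the net in (a) did not converge to $r_M(x)$, it would stay outside a neighborhood of $r_M(x)$ along an increasing cofinal sequence in $\Gamma\cap M$. This contradicts the definition of a skeleton. The rest of (a), as well as (c), follows directly from that definition.

By elementarity, each point of $X\cap M$ is fixed by some $r_s$ with $s\in M$. Hence $X_M\subset r_M[X]$. For $s\in\Gamma\cap M$, the model contains a countable dense subset of $r_s[X]$, so $r_s[X]\subset X_M$. Now (a) gives (b).

In (d), the index $s$ exists by (a). The model contains a countable subset of $\C(r_s[X])$ which separates points. Take $f=g\circ r_s$ for an appropriate member $g$ of this subset.
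\end{proof}

We shall compare two properties of a model. The first one refers to the fixed skeleton, the second one does not.

\begin{definition}
A model $N$ is \emph{stable} if for each $x\in X$ the net $(r_M(x))_{M\in\M(N)}$ is eventually constant. Its eventual value is then denoted by $r_N(x)$. A model $N$ is \emph{retracting} if there is a retraction $r$ of $X$ such that $X\cap N\subset r[X]$ and the subsets of $X$ which belong to $N$ form a network of $r$.
\end{definition}

Countable models are stable, and for them the two meanings of $r_N$ agree.

\begin{lemma}\label{l:models}
A space is monotonically $\kappa$-retractable if and only if every suitable model of cardinality at most $\kappa$ is retracting.
\end{lemma}

\begin{proof}
Let $r_A$ and $\N(A)$ be as in the definition. Let $N$ be a model with $\N\in N$ and $|N|\le\kappa$, and put $A=X\cap N$. For finite $F\subset A$ the countable family $\N(F)$ belongs to $N$, so it is contained in $N$. Thus $\N(A)\subset N$, and $r_A$ shows that $N$ is retracting.

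Conversely, let $P$ be a countable set such that all models $N\supset P$ with $|N|\le\kappa$ are retracting. Given $A$, put $N=\Sk(A\cup P)$. Let $\N(A)$ consist of the subsets of $X$ which belong to $N$, and let $r_A$ witness that $N$ is retracting. By \eqref{eq:sk} this assignment is as required.
\end{proof}

Part (a) of the next lemma is a known argument; compare \cite[Lemma 3.2]{CGR}.

\begin{lemma}\label{l:retracting}
Let $r$ witness that a model $N$ is retracting.
\begin{enumerate}[\upshape (a)]
\item If $B\subset X$ and $x\in B\in N$, then $r(x)\in\ov{B\cap N}$. Consequently, $r[X]=X_N$ and $f\circ r=f$ for all $f\in\C(X)\cap N$.
\item If $X$ has countable tightness and a full retractional skeleton is fixed, then $N$ is stable and $r=r_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a neighborhood $U$ of $r(x)$, choose $B'\in N$ with $x\in B'$ and $r[B']\subset U$. The nonempty set $B\cap B'$ belongs to $N$, so it contains some $z\in N$. Then $z=r(z)\in U$. For the consequences take $B=X$ and $B=f^{-1}(J)$, where $J$ is a closed interval with rational endpoints.

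(b) By (a) and Lemma~\ref{l:basic}(d), $r_M\circ r=r_M$ for $M\in\M(N)$. Fix $x\in X$. By countable tightness, $r(x)\in X_M$ for all sufficiently large $M\in\M(N)$. For these $M$ we have $r_M(x)=r_M(r(x))=r(x)$.
\end{proof}

\section{Proof of the main result}

The equivalence in Theorem~\ref{t:dichotomy} is part of the following statement. Its conditions on models will also give the remaining assertions of Theorems~\ref{t:main} and~\ref{t:dichotomy}.

\begin{theorem}\label{t:stable}
Let $X$ be a space of countable tightness and countable extent with a fixed full retractional skeleton $\{r_s\}_{s\in\Gamma}$. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $X$ has a commutative full retractional skeleton.
\item Every suitable model of cardinality $\omega_1$ is stable.
\item Every suitable model is stable.
\item For some $\theta$ there is $Q\subset H(\theta)$ with $|Q|\le\omega_1$ such that all models containing $Q$ are stable.
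\item $X$ condenses into a $\Sigma$-product.
\end{enumerate}
\end{theorem}

We keep the assumptions of this theorem until the end of the proof of Theorem~\ref{t:dichotomy}. The first step is to factor continuous functions through the skeleton. For compact spaces one can use the Stone--Weierstrass theorem. Here the maps $r_s$ are not known in advance to generate the topology, and we use pressing down instead.

\begin{proposition}\label{p:factor}
For each $f\in\C(X)$ there is $s\in\Gamma$ with $f=f\circ r_s$. Hence $f=f\circ r_M$ whenever $M$ is a countable model and $f\in\C(X)\cap M$. If another full retractional skeleton $\{r'_t\}$ belongs to $M$, then $r'_M=r_M$.
\end{proposition}

\begin{proof}
Suppose that there is no such $s$. For each countable model $M$ choose $x_M\in X$ with $f(r_M(x_M))\ne f(x_M)$. By Lemma~\ref{l:basic}(a) there are a sign $\varepsilon$, rationals $a<b$ and $s_0\in\Gamma\cap M$ such that
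\begin{equation}\label{eq:gap}
\varepsilon f(x_M)>b\quad\text{and}\quad \varepsilon f(r_s(x_M))<a\ \text{ for all }s\in\Gamma\cap M,\ s\ge s_0.
\end{equation}
The countable models form a club in $[H(\theta)]^{\omega}$, and $(\varepsilon,a,b,s_0)\in M$. By the pressing down lemma, one quadruple works for all $M$ in a stationary, hence cofinal, family $S$. We may assume that $\varepsilon=1$.

Choose $M_\alpha\in S$, $\alpha<\omega_1$, so that $M_\beta\cup\{x_{M_\beta}\}\subset M_\alpha$ for $\beta<\alpha$. Let $\delta$ and $p$ be given by Lemma~\ref{l:tails} for the points $x_{M_\alpha}$, and put $M=\bigcup_{\alpha<\delta}M_\alpha$. Then $p\in X_M$ and $f(p)\ge b$. If $s\in\Gamma\cap M$ and $s\ge s_0$, then $s\in M_\alpha$ for all large $\alpha<\delta$, so \eqref{eq:gap} gives $f(r_s(p))\le a$. Since $p=r_M(p)=\lim_{s\in\Gamma\cap M}r_s(p)$, we get $f(p)\le a$, a contradiction.

If $f\in M$, then $s$ can be chosen in $M$, and the second assertion follows. Applied to $\{r'_t\}$, it shows that $x$ and $r'_M(x)$ are not separated by $\C(X)\cap M$. By Lemma~\ref{l:basic}(d) and (b), $r_M(x)=r_M(r'_M(x))=r'_M(x)$.
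\end{proof}

The next two lemmas describe stable and unstable models.

\begin{lemma}\label{l:stable}
If $N$ is stable, then $r_N$ is a retraction of $X$ onto $X_N$, and $r_s\circ r_N=r_s$ for $s\in\Gamma\cap N$. If $L\subset N$ is another stable model, then $r_L\circ r_N=r_L$.
\end{lemma}

\begin{proof}
On each countable subset of $X$ the map $r_N$ agrees with some $r_M$, $M\in\M(N)$. By countable tightness it is continuous. It takes values in $X_N$ and fixes the points of $X\cap N$, so it is a retraction onto $X_N$. Lemma~\ref{l:basic} gives $r_s\circ r_N=r_s$ for $s\in\Gamma\cap N$ and $r_M\circ r_N=r_M$ for $M\in\M(N)$. The latter implies $r_L\circ r_N=r_L$.
\end{proof}

\begin{lemma}\label{l:unstable}
Let $N$ be an unstable model and let $Q\subset N$, $|Q|\le\omega_1$. Then there are $x\in X$ and an increasing chain $(M_\alpha)_{\alpha<\omega_1}$ in $\M(N)$ such that $Q\subset\bigcup_\alpha M_\alpha$ and $\alpha\mapsto x_\alpha=r_{M_\alpha}(x)$ is a homeomorphism of $\omega_1$ onto a closed subset of $X$. Moreover, $\bigcup_\alpha M_\alpha$ is an unstable model of cardinality $\omega_1$.
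\end{lemma}

\begin{proof}
Take $x$ for which the net $(r_M(x))$ is not eventually constant. Observe that if $M\subset M'\subset M''$ and $r_{M''}(x)=r_M(x)$, then applying $r_{M'}$ gives $r_{M'}(x)=r_M(x)$. Hence for each $M\in\M(N)$ we have $r_{M''}(x)\ne r_M(x)$ for all sufficiently large $M''\in\M(N)$. We can therefore build an increasing chain which covers $Q$, takes unions at limit steps, and satisfies $x_{\alpha+1}\ne x_\alpha$ for all $\alpha$.

The map $\alpha\mapsto x_\alpha$ is injective by the same observation, and continuous by Lemma~\ref{l:basic}(c). If $F\subset\omega_1$ is closed, each countable subset of its image lies in the compact image of some $F\cap[0,\beta]$. By countable tightness the image of $F$ is closed in $X$. Finally, the chain is cofinal in $\M(\bigcup_\alpha M_\alpha)$, so its union is unstable, and in particular uncountable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
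(i)$\Rightarrow$(ii). Let $\mathfrak s'=\{r'_t\}$ be a commutative full skeleton, and suppose that it belongs to an unstable model. Apply Lemma~\ref{l:unstable} with $Q=\{\mathfrak s'\}$, and choose $t$ with $r'_t(x)=x$. For all large $\alpha$, Proposition~\ref{p:factor} gives
\[
x_\alpha=r'_{M_\alpha}(r'_t(x))=r'_t(r'_{M_\alpha}(x))\in r'_t[X].
\]
So the hereditarily Lindel\"of space $r'_t[X]$ contains a copy of $\omega_1$, which is impossible.

(ii)$\Rightarrow$(iii) follows from the last assertion of Lemma~\ref{l:unstable}, and (iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(v). We use the classical transfinite decomposition; compare \cite{gul} and \cite[Theorem 2.6]{CGR}. Call a model \emph{admissible} if it is countable or contains $Q$. Admissible models are stable. We show by induction on $|N|$ that $X_N$ condenses into a $\Sigma$-product for each admissible $N$. The case $N=\Sk(Q\cup X)$ is (v).

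If $N$ is countable, then $X_N$ has a countable network, so it condenses into $\er^\omega$. Let $N=\{a_\beta\setsep\beta<\lambda\}$, where $\lambda=|N|>\omega$. For $\alpha\le\lambda$ put
\[
N_\alpha=\begin{cases}\Sk(\{a_\beta\setsep\beta<\alpha\})&\text{if }\lambda=\omega_1,\\
\Sk(Q\cup\{a_\beta\setsep\beta<\alpha\})&\text{if }\lambda>\omega_1.\end{cases}
\]
This is a continuous chain of admissible models, $N_\lambda=N$, and $|N_\alpha|<\lambda$ for $\alpha<\lambda$. Write $R_\alpha=r_{N_\alpha}$. For $\alpha<\lambda$ let $\varphi_\alpha:X_{N_\alpha}\to\Sigma(I_\alpha)$ be a continuous injection. Define a continuous map $\varphi$ of $X_N$ into $\er^{I_0}\times\prod_{\alpha<\lambda}\er^{I_{\alpha+1}}$ by
\[
\varphi(x)=\Big(\varphi_0(R_0x),\ \big(\varphi_{\alpha+1}(R_{\alpha+1}x)-\varphi_{\alpha+1}(R_\alpha x)\big)_{\alpha<\lambda}\Big).
\]

Suppose that $\varphi(x)=\varphi(y)$. We check by induction that $R_\alpha x=R_\alpha y$ for $\alpha\le\lambda$. At $0$ and at successors this follows from the injectivity of the maps $\varphi_\alpha$. Let $\alpha$ be a limit. Each $s\in\Gamma\cap N_\alpha$ lies in some $N_\beta$, $\beta<\alpha$, so $r_s(x)=r_s(R_\beta x)=r_s(R_\beta y)=r_s(y)$. Hence $r_M(x)=r_M(y)$ for all $M\in\M(N_\alpha)$, and $R_\alpha x=R_\alpha y$. For $\alpha=\lambda$ we get $x=y$.

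To see that $\varphi(x)$ has countable support, it suffices to show that the set $J=\{\alpha<\lambda\setsep R_{\alpha+1}x\ne R_\alpha x\}$ is countable. If it is not, let $\gamma\le\lambda$ be the supremum of its first $\omega_1$ elements. By countable tightness, $R_\gamma x\in X_{N_\beta}$ for some $\beta<\gamma$. Then $R_\alpha x=R_\alpha R_\gamma x=R_\gamma x$ for $\beta\le\alpha\le\gamma$. So $J$ misses $[\beta,\gamma)$, a contradiction.

(v)$\Rightarrow$(i). Let $\varphi:X\to\Sigma(I)$ be a continuous injection and $M$ a countable model with $\varphi,I\in M$. For $i\in I\cap M$ we have $\varphi(r_M(x))(i)=\varphi(x)(i)$ by Proposition~\ref{p:factor}. For $i\in I\setminus M$, the $i$-th coordinate of $\varphi$ vanishes on $X\cap M$, because $\supp\varphi(z)\subset M$ for $z\in X\cap M$. It therefore vanishes on $X_M$. Thus
\[
\varphi(r_M(x))=\chi_{I\cap M}\cdot\varphi(x),\qquad x\in X.
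\]
Since $\varphi$ is injective, these retractions $r_M$ commute. They form a full retractional skeleton by Lemma~\ref{l:basic}.
\end{proof}

We turn to counting the copies of $\omega_1$. If $C\subset X$ is homeomorphic to $\omega_1$ and $s\in\Gamma$, then $r_s$ is constant on $C$ outside a countable set. Denote this constant by $e_s(C)$. Clearly $r_s(e_t(C))=e_s(C)$ for $s\le t$. The key point is that $\omega_1$ of these values suffice to distinguish $C$ from all points of $X$ at once.

\begin{lemma}\label{l:end}
For each copy $C\subset X$ of $\omega_1$ there is $Q(C)\subset\Gamma$ with $|Q(C)|\le\omega_1$ such that no $x\in X$ satisfies $r_s(x)=e_s(C)$ for all $s\in Q(C)$.
\end{lemma}

\begin{proof}
Write $e_s=e_s(C)$ and fix a homeomorphism $c:\omega_1\to C$. For a countable model $M$ with $c\in M$ put $c_M=c(M\cap\omega_1)$. Then $c_M\in X_M$. By elementarity, for $s\in\Gamma\cap M$ the map $r_s\circ c$ is constant from some ordinal of $M$ on. Together with Lemma~\ref{l:basic}(d) this shows that
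\begin{equation}\label{eq:end}
c_M\text{ is the only point }p\in X_M\text{ with }r_s(p)=e_s\text{ for all }s\in\Gamma\cap M.
\end{equation}
Given $\beta<\omega_1$, apply \eqref{eq:end} to a model with $\beta\in M$. We get $s_\beta\in\Gamma$ with $r_{s_\beta}(c(\beta))\ne e_{s_\beta}$. So the closed set
\[
F=\{x\in X\setsep r_{s_\beta}(x)=e_{s_\beta}\text{ for all }\beta<\omega_1\}
\]
is disjoint from $C$. It suffices to find $t\in\Gamma$ with $e_t\notin r_t[F]$, for then $Q(C)=\{s_\beta\setsep\beta<\omega_1\}\cup\{t\}$ works.

Suppose that there is no such $t$. Choose recursively an increasing chain of countable models $M_\alpha\ni c$ and points $z_\alpha\in F\cap M_{\alpha+1}$, $\alpha<\omega_1$, such that $r_t(z_\alpha)=e_t$ for $t=\sup(\Gamma\cap M_\alpha)$. Then $r_s(z_\alpha)=e_s$ for all $s\in\Gamma\cap M_\alpha$. Take $\delta$ and $p$ from Lemma~\ref{l:tails}, and put $M=\bigcup_{\alpha<\delta}M_\alpha$. We have $p\in F\cap X_M$ and $r_s(p)=e_s$ for all $s\in\Gamma\cap M$. By \eqref{eq:end}, $p=c_M\in C$. This contradicts $F\cap C=\emptyset$.
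\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
The equivalence is contained in Theorem~\ref{t:stable}. For the last assertion we verify condition (iv) of that theorem whenever one of the two conclusions fails.

If $Q$ is a dense set with $|Q|\le\omega_1$ and $N\supset Q$, then each $x\in X$ lies in $X_M$ for some $M\in\M(N)$. So $N$ is stable.

Now let $\A$ be a maximal almost disjoint family of closed copies of $\omega_1$ in $X$, and assume that $|\A|\le\omega_1$. Put $Q=\bigcup_{C\in\A}Q(C)$. Suppose that a model $N\supset Q$ is unstable, and take $x$, $M_\alpha$ and $x_\alpha$ from Lemma~\ref{l:unstable}. By maximality, some $C\in\A$ contains uncountably many points $x_\alpha$. Let $s\in Q(C)$. For all large $\alpha$ we have $s\in M_\alpha$, and hence $r_s(x_\alpha)=r_s(x)$. It follows that $r_s(x)=e_s(C)$. This contradicts Lemma~\ref{l:end}.
\end{proof}

To deduce Theorem~\ref{t:main} we need networks for the retractions $r_N$ with $N$ uncountable.

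\begin{lemma}\label{l:network}
Let $X$ be monotonically retractable, with a fixed full retractional skeleton. Then every suitable stable model is retracting.
\end{lemma}

\begin{proof}
By Fact~\ref{f:known}(b), the preceding results apply to $X$. By Lemmas~\ref{l:models} and~\ref{l:retracting} there is a countable $P$ such that each countable model $M\supset P$ is retracting, with witness $r_M$. Let $N\supset P$ be stable, let $x\in X$ and let $U$ be a neighborhood of $r_N(x)$. Choose $f\in\C(X)$ vanishing outside $U$ with $f(r_N(x))=1$, and put $g=f\circ r_N\in\C(X)$.

Construct increasing sequences of countable models $M_n$ and $L_n$ such that
\begin{itemize}
\item $P\subset M_n\subset N$ and $M_n\cup\{g\}\subset L_n$,
\item $r_{M'}=r_N$ on $X\cap L_n$ whenever $M_{n+1}\subset M'\in\M(N)$.
\end{itemize}
This is possible because $N$ is stable and $X\cap L_n$ is countable. Let $M=\bigcup_nM_n$ and $L=\bigcup_nL_n$. Then $M\subset L$, and $r_M=r_N$ on $X\cap L$, hence on $X_L$. By Proposition~\ref{p:factor},
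\[
g=g\circ r_L=f\circ r_N\circ r_L=f\circ r_M\circ r_L=f\circ r_M.
\]
Since $M$ is retracting, there is $B\in M\subset N$ such that $x\in B$ and $f>0$ on $r_M[B]$. Then $g>0$ on $B$, so $r_N[B]\subset U$. Thus $r_N$ witnesses that $N$ is retracting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Fact~\ref{f:known}(a), each of (i)--(iii) implies (iv). So we may assume that $X$ is monotonically retractable. Then it is monotonically $\omega$-stable and satisfies the assumptions of Theorem~\ref{t:stable}, which gives (ii)$\Leftrightarrow$(iii).

If (i) holds, every suitable model of cardinality $\omega_1$ is retracting by Lemma~\ref{l:models}, and hence stable by Lemma~\ref{l:retracting}. Theorem~\ref{t:stable} yields (ii). If (ii) holds, every suitable model is stable by Theorem~\ref{t:stable}, and hence retracting by Lemma~\ref{l:network}. Lemma~\ref{l:models} yields (i). The last assertion follows from Theorem~\ref{t:dichotomy}.
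\end{proof}

The corollaries require one more lemma, whose proof is a standard argument.

\begin{lemma}\label{l:embed}
Let $X$ be countably compact or a Lindel\"of $p$-space. If $X$ condenses into a $\Sigma$-product, then it embeds into a $\Sigma$-product and is monotonically retractable.
\end{lemma}

\begin{proof}
In both cases there is a closed continuous map $g$ of $X$ onto some $Y\subset\er^\omega$ with countably compact fibers. Hence a sequence $(x_n)$ has a cluster point in $X$ whenever $(g(x_n))$ converges in $Y$. Adjoin the coordinates of $g$ to the given injection. We get a continuous injection $\psi:X\to\Sigma(I)$ with $\omega\subset I$ and $\psi(x)|_\omega=g(x)$.

Let $F\subset X$ be closed and $\psi(x)\in\ov{\psi[F]}$. As $\Sigma(I)$ is Fr\'echet--Urysohn, $\psi(x_n)\to\psi(x)$ for some $x_n\in F$. A cluster point of $(x_n)$ exists and must equal $x$, so $x\in F$. Thus $\psi$ is an embedding, and we identify $X$ with $\psi[X]$.

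Let $M$ be a countable model with $I\in M$, and let $x\in X$. By elementarity there are $x_n\in X\cap M$ converging to $x$ at each coordinate in $I\cap M$. Their supports lie in $M$, so $x_n\to\chi_{I\cap M}\cdot x$. Since $g(x_n)\to g(x)$, this limit belongs to $X$. Hence $x\mapsto\chi_{I\cap M}\cdot x$ is a retraction of $X$ which fixes $X\cap M$. The basic open subsets of $X$ given by coordinates in $I\cap M$ and rational intervals belong to $M$ and form a network of this retraction. Apply Lemma~\ref{l:models}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:cc}--\ref{c:valdivia}]
Corollary~\ref{c:cc} follows from Theorem~\ref{t:main}, Fact~\ref{f:known} and Lemma~\ref{l:embed}, because countably compact subsets of Fr\'echet--Urysohn spaces are closed. Corollary~\ref{c:lindelof} follows from Theorem~\ref{t:main} and Lemma~\ref{l:embed}, because a Lindel\"of space contains no closed copy of $\omega_1$.

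In Corollary~\ref{c:valdivia}, Fact~\ref{f:known} shows that $D$ is monotonically retractable and normal, and that $K=\beta D$. A commutative full skeleton in $D$ would extend to a skeleton in $K$, commutative by density, and $K$ would be Valdivia. So Theorem~\ref{t:dichotomy} provides $\omega_2$ almost disjoint closed copies of $\omega_1$ in $D$. The closure of each of them meets $K\setminus D$. Any two of them become disjoint after removing compact initial segments. As $D$ is normal, their closures have no common point in $K\setminus D$. Hence $|K\setminus D|\ge\omega_2$.
\end{proof}

\section{A characterization of monotone retractability by countable extent}

Here we prove Theorem~\ref{t:extent}. The two conditions are necessary by Fact~\ref{f:known}. So let $X$ have countable extent and a fixed full retractional skeleton. By Lemma~\ref{l:models}, we must show that every suitable countable model is retracting.

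\begin{proof}[Proof of Theorem~\ref{t:extent}(a)]
Let $X\subset Z$, where $Z$ is monotonically retractable. Then $X$ has countable tightness. Fix a full retractional skeleton in $Z$ as well. For a suitable countable model $M$, let $\rho_M$ be the corresponding retraction of $Z$ onto $Z_M$. By Lemmas~\ref{l:models} and~\ref{l:retracting}, $M$ contains a network of $\rho_M$.

Let $x\in X$. By Proposition~\ref{p:factor} applied to $X$, no function in $\C(Z)\cap M$ separates $x$ from $r_M(x)$. Lemma~\ref{l:basic} applied to $Z$ gives $\rho_M(x)=\rho_M(r_M(x))=r_M(x)$. So the traces on $X$ of the members of the above network form a network of $r_M$. They belong to $M$.
\end{proof}

An ideal $\I$ of countable subsets of a set $S$, containing the finite sets, is a \emph{P-ideal} if for any $A_k\in\I$, $k\in\omega$, there is $A\in\I$ with all the sets $A_k\setminus A$ finite. The \emph{P-ideal dichotomy} says that for each such ideal one of the following holds:
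\begin{itemize}
\item there is an uncountable subset of $S$ all of whose countable subsets belong to $\I$;
\item $S$ is a countable union of sets which have no infinite subset in $\I$.
\end{itemize}
It follows from the Proper Forcing Axiom, so it is consistent relative to a supercompact cardinal \cite{tod}. Applying it to closed discrete sets in locally compact spaces is a known technique; see \cite{NZ}. In our situation the skeleton guarantees that these sets form a P-ideal.

\begin{lemma}\label{l:compact}
Let $M$ be a countable model and $B\in M$ a subset of $X$. If $K=\ov{B\cap M}$ is compact, then $r_M[\ov B]\subset K$.
\end{lemma}

\begin{proof}
For $s\in\Gamma\cap M$ the set $r_s[B]$ is separable, so by elementarity $r_s[B\cap M]$ is dense in it. Hence $r_s[\ov B]\subset r_s[K]$. For $x\in\ov B$, the sets $\{z\in K\setsep r_s(z)=r_s(x)\}$, $s\in\Gamma\cap M$, are therefore nonempty, compact and directed downwards. A common point $z$ of them satisfies $z=r_M(z)=r_M(x)$.
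\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:extent}(b)]
We first check that $X$ has countable tightness. Let $x\in\ov B$. We may assume that $B$ lies in a closed countably compact neighborhood of $x$. Take a countable model $M$ with $x,B\in M$. The set $\ov{B\cap M}\subset X_M$ is countably compact and Lindel\"of, so it is compact. By Lemma~\ref{l:compact}, $x=r_M(x)\in\ov{B\cap M}$.

Let $\I$ be the ideal of countable subsets of $X$ with no accumulation point. Every countable subset of $X$ lies in some $r_s[X]$. This closed subspace is locally compact and Lindel\"of. So it is a union of compact sets $K_m$, $m\in\omega$, with each $K_m$ in the relative interior of $K_{m+1}$. A subset of $r_s[X]$ belongs to $\I$ exactly when it meets each $K_m$ in a finite set. This has two consequences. First, $\I$ is a P-ideal: if the sets $A_k\in\I$ lie in $r_s[X]$, take $A=\bigcup_k(A_k\setminus K_k)$. Second, a countable set with no infinite subset in $\I$ lies in some $K_m$, so its closure is compact.

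Countable tightness and countable extent exclude the first alternative of the dichotomy. Hence $X=\bigcup_{n\in\omega}Y_n$, where all countable subsets of each $Y_n$ have compact closure.

Let $M$ be a countable model containing all the $Y_n$ as elements. Let $x\in Y_n$ and let $U$ be an open neighborhood of $r_M(x)$. The set $K=\ov{Y_n\cap M}$ is compact, and $r_M[Y_n]\subset K$ by Lemma~\ref{l:compact}. We finish as in \cite[Lemma 4.6]{CK}. By Lemma~\ref{l:basic}(d) and the compactness of $K\setminus U$, there are $f_1,\dots,f_k\in\C(X)\cap M$ with $f_i\circ r_M=f_i$ and rational open intervals $J_1,\dots,J_k$ such that $W=\bigcap_i f_i^{-1}(J_i)$ contains $x$ and misses $K\setminus U$. Then $x\in Y_n\cap W\in M$ and $r_M[Y_n\cap W]\subset K\cap W\subset U$. So $M$ is retracting.
\end{proof}

\section{Examples}

The spaces below are classical. We check that they mark the limits of the theorems above. The first one shows that the levels $\kappa=\omega$ and $\kappa=\omega_1$ differ, and that $\omega_2$ cannot be increased in Theorems~\ref{t:main} and~\ref{t:dichotomy}.

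\begin{example}\label{e:ordinal}
The space $E=\{\alpha<\omega_2\setsep\cf\alpha\le\omega\}$ is countably compact and monotonically retractable, but not monotonically $\omega_1$-retractable. Every almost disjoint family of closed copies of $\omega_1$ in $E$ has at most $\omega_2$ members.
\end{example}

\begin{proof}
The space is first countable and countably compact, so Fact~\ref{f:known}(c) applies. Every countable set is contained in a model $N$ of cardinality $\omega_1$ such that $\delta=N\cap\omega_2$ is an ordinal of cofinality $\omega_1$. Suppose that $r$ witnesses that $N$ is retracting. Lemma~\ref{l:retracting}(a), applied to $B=E\setminus\beta$, gives $r(\delta+1)\in[\beta,\delta)$ for every $\beta<\delta$. This is impossible.

A closed copy $C$ of $\omega_1$ in $E$ is bounded and not compact. So $C\cap\delta$ is cofinal in $\delta$ for some $\delta<\omega_2$ of cofinality $\omega_1$. The intersection of two closed subsets of $E$ which are cofinal in the same $\delta$ is again cofinal in $\delta$, hence uncountable. This gives the bound.
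\end{proof}

\begin{example}\label{e:P}
There is a Lindel\"of space with a full retractional skeleton which does not condense into a $\Sigma$-product.
\end{example}

\begin{proof}
Let $L$ be $[0,\omega_2]$ with all points of countable cofinality made isolated. By induction on $\alpha$, each $[0,\alpha]$ is Lindel\"of in this topology. For countable $A\subset L$ with $\omega_2\in A$ put $r_A(\alpha)=\min\{\beta\in A\setsep\beta\ge\alpha\}$. These maps are locally constant and form a full retractional skeleton.

Let $\varphi:L\to\Sigma(I)$ be continuous. Since $G_\delta$ subsets of $L$ are open, any countably many coordinates of $\varphi$ are constant near any given point. So for each $\delta<\omega_2$ of cofinality $\omega_1$ there is $\beta<\delta$ with $\supp\varphi(\delta)\subset\supp\varphi(\beta)$. By pressing down, one $\beta$ works for unboundedly many $\delta$. The coordinates in $\supp\varphi(\beta)$ are constant near $\omega_2$. Thus $\varphi(\delta)$ is the same for all large such $\delta$, and $\varphi$ is not injective.
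\end{proof}

A Lindel\"of space with a full retractional skeleton which is not monotonically retractable can already be extracted from the literature. By \cite{RT,GR} one may take $C_p(K)$, where $K$ is Gruenhage's Corson compact which is not monotonically $\omega$-monolithic \cite{gru}. Theorem~\ref{t:counter} shows that good local structure does not remove the obstruction.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $T\subset2^{<\omega_1}$ be an Aronszajn tree closed under initial segments. Order it lexicographically: $t\prec u$ if $u$ properly extends $t$, or if $t$ is smaller than $u$ at the first coordinate where they differ. There is no strictly $\prec$-increasing $\omega_1$-sequence. Indeed, its restrictions to each level would be eventually constant, and the constants would form an uncountable branch. So every subset of $T$ has a countable $\preceq$-cofinal subset. By elementarity, for a countable model $M$ with $T\in M$,
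\begin{equation}\label{eq:right}
\text{if }B\in M,\ B\subset T\text{ and }t\in B\setminus M,\text{ then }t\prec u\text{ for some }u\in B\cap M.
\end{equation}
Note also that $T\cap M$ consists of the nodes of height less than $\delta=M\cap\omega_1$.

We define two topologies on $T$. In both, the root and the nodes of successor height are isolated. For $t$ of limit height, the basic neighborhoods in $\tau_0$ and in $\tau_1$ are, respectively,
\[
V(t,\beta)=\{u\in T\setsep t|_\beta\subset u\subset t\},\qquad
U(t,\beta)=\{u\in T\setsep t|_\beta\subset u,\ u\preceq t\},
\]
where $\beta$ is a successor ordinal below the height of $t$. Both topologies are first countable. The topology $\tau_0$ is the interval topology, which is Hausdorff and locally compact.

The set $U(t,\beta)$ is $\tau_1$-open, as it contains $U(u,\beta)$ for each of its nodes $u$ of limit height. To see that it is closed, let $v\notin U(t,\beta)$ have limit height. If $v\subsetneq t|_\beta$, every $U(v,\gamma)$ misses $U(t,\beta)$. Otherwise there is a successor $\gamma$ below the height of $v$ such that $v|_\gamma$ is incomparable with $t|_\beta$ under inclusion or $t\prec v|_\gamma$. Then $U(v,\gamma)$ misses $U(t,\beta)$. Since $\bigcap_\beta U(t,\beta)=\{t\}$, the topology $\tau_1$ is zero-dimensional and Hausdorff.

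For $\alpha<\omega_1$ put $r_\alpha(t)=t|_\alpha$, which is $t$ if the height of $t$ is at most $\alpha$. In both topologies, $r_\alpha$ is constant near each node of height greater than $\alpha$, and it maps the basic neighborhoods of the other nodes into themselves. So it is continuous. If $\alpha_n$ increases to $\alpha$, then $t|_{\alpha_n}\to t|_\alpha$. Thus $\{r_\alpha\}_{\alpha<\omega_1}$ is a commutative full retractional skeleton with countable ranges.

Neither topology is monotonically retractable. Otherwise some retraction $r$ witnesses that a countable model $M$ is retracting. Take $t$ of height $\delta=M\cap\omega_1$. Then $t\in\ov{T\cap M}$, so $r(t)=t$. The set $U(t,1)$ is a neighborhood of $t$ in both topologies. Hence there is $B\in M$ with $t\in B$ and $B\cap M\subset r[B]\subset U(t,1)$. This contradicts \eqref{eq:right}.

Next we show that $\tau_1$ is Lindel\"of. Given an open cover, choose for each $t$ of limit height an ordinal $\beta_t$ such that $U(t,\beta_t)$ lies in a member of the cover, and put $h(t)=t|_{\beta_t}$. Let $M$ be a countable model with $h\in M$, and let $\delta=M\cap\omega_1$. For $x\in T\setminus M$ put $t=x|_\delta$. Then $h(t)\in M$. By \eqref{eq:right} there is $u\in M$ with $h(u)=h(t)$ and $t\prec u$. As $u$ has height less than $\delta$, it splits from $t$ to the right. So $x\prec u$ and $x\in U(u,\beta_u)$. Thus countably many members of the cover suffice for $T\setminus M$, and $T\cap M$ is countable.

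Finally, if there is a Suslin tree, we may take $T$ to be one. An uncountable $A\subset T$ is then not a countable union of antichains, so some node has infinitely many predecessors in $A$. The union of a strictly increasing sequence of these predecessors belongs to $T$ and is a $\tau_0$-accumulation point of $A$. Hence $(T,\tau_0)$ has countable extent.
\end{proof}

\end{document}
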